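\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,enumerate}

\title{A real-time queue needs exactly four stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\renewcommand{\bar}{\overline}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\KC}{\mathsf{K}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Old}{\mathsf{Old}}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\maketitle

\begin{abstract}
We determine how many stacks it takes to carry out queue actions in real
time, i.e., with a bounded number of stack operations for every single
action. Four stacks suffice. Three do not, however the content of the queue
is encoded, and even if an additional memory of sublinear size is available.
More generally, a storage consisting of $k$ stacks and queues, at least one
of them a queue, can be simulated in real time neither by $k+2$ stacks nor by
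$k+1$ Turing tapes. If there is just one queue, the first bound is optimal for
every~$k$. The second one extends the theorem that two heads are better than
two tapes to any number of heads.
\end{abstract}

\section{Introduction}

A storage mechanism is given by its basic actions, and two mechanisms can be
compared by asking at what price one of them carries out the actions of the
other. The actions of a stack generate a polycyclic monoid~\cite{Kam09}. Those
of a queue generate the monoid studied by Huschenbett, Kuske, and
Zetzsche~\cite{HKZ}, who observe that no finite memory can tell whether a
sequence of actions runs on the empty queue without error. This paper
determines how many stacks are needed to tell this \emph{in real time}, that
is, with a constant number of steps after each action.

If the constant is only required on average, two stacks suffice: write onto
one, read from the other, and pour the first into the second when the second
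runs empty. Bounds on every single action are harder to obtain. Fischer,
Meyer, and Rosenberg~\cite{FMR72} simulated multihead tapes, and hence queues,
by single-head tapes in real time, and Leong and Seiferas~\cite{LS81} reduced
the number of tapes. The real-time queue of Hood and Melville~\cite{HM81} is
usually counted as using six stacks; see also~\cite{CG93}. On the negative
side, Aanderaa~\cite{Aan74} proved that $k$ tapes cannot simulate $k+1$ stacks
in real time. Jiang, Seiferas, and Vit\'anyi~\cite{JSV97} settled a
long-standing conjecture by showing that two tapes, and thus two stacks,
cannot simulate a queue in real time. (For simulations \emph{by} queues, see
\cite{LLV92,Hue93}.) Their argument stops short of three stacks, and their
witness language is in fact recognized in real time with three tapes. The task
of building a real-time queue from three stacks has even been posed as a
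textbook exercise \cite[Exercise~1.3.49, first printing]{SW11}. To the best of
our knowledge, it has been neither solved nor shown to be impossible.

Our main result (Theorem~\ref{T-lower} in section~\ref{S-definition}) shows
that it is impossible. More generally, a queue together with $k-1$ further
stacks or queues cannot be simulated in real time by $k+2$ stacks, nor by
$k+1$ tapes. The simulating machine may copy, compress, and encode its data in
any way. In section~\ref{S-upper}, we simulate a queue by four stacks and a
finite control (Theorem~\ref{T-upper}), using the gradual rebuilding
of~\cite{HM81}. Hence a queue together with $s$ stacks needs exactly $s+4$
stacks.

Sections~\ref{S-slow} to~\ref{S-lower} prove the lower bound by the
incompressibility method, which Paul, Seiferas, and Simon~\cite{PSS81} applied
to on-line simulations. Section~\ref{S-slow} shows that, on a suitable time
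scale, $k$ of the stacks are almost at rest most of the time. The use of
widely different reading rates and the search for a good scale go back
to~\cite{Aan74}, and for $k=1$ the statement is a relative of the
anti-holography lemma of~\cite{JSV97}. It leaves two stacks that move quickly.

The new ingredient is in section~\ref{S-dilution}. With two moving stacks, old
data can only be transported by pouring one stack into the other. The symbols
that arrive in the meantime have nowhere to go but into the poured data, and
it would take a third moving stack to take them out again. So every transport
dilutes the data, and the front of the queue can be transported only a bounded
number of times. Section~\ref{S-lower} shows that it has to be transported
more often than that. It also derives that, for every $h\ge2$, a tape with $h$
heads cannot be simulated in real time by $h$ single-head tapes.

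\section{Preliminaries}

Throughout, $A=\{0,1\}$, the empty word is $\varepsilon$, and $|w|$ is the
length of the word~$w$. We write $\KC(x)$ for the Kolmogorov complexity of a
finite object $x$, i.e., the length of a shortest binary program that
outputs~$x$, and $\KC(x\mid y)$ for its complexity given~$y$. We use the
following standard facts about objects of size $O(n)$, see~\cite{LV08}.

For every $n$, some $z\in A^n$ satisfies $\KC(z)\ge n$. If $y$ or its reversal
is a factor of such a word~$z$, then $\KC(y)\ge|y|-O(\log n)$. A bounded
number of descriptions can be combined into one at an extra cost of
$O(\log n)$ bits. Finally, the symmetry of information states that
$\KC(x,y)=\KC(y)+\KC(x\mid y)\pm O(\log n)$. In particular,
\begin{equation}\label{eq:soi}
  \KC(y\mid x)=O(\log n)\quad\text{implies}\quad
  \KC(x\mid y)\le\KC(x)-\KC(y)+O(\log n)\,.
\end{equation}

\section{Storage systems and machines}\label{S-definition}

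As in~\cite{HKZ}, the letter $a\in A$ stands for writing $a$, the letter
$\bar a$ stands for reading~$a$, and $\Sigma=A\cup\bar A$. On a \emph{queue}
with content $q\in A^*$, these letters act by $q.a=qa$ and $(aq).\bar a=q$. On
a \emph{stack}, they act by $q.a=qa$ and $(qa).\bar a=q$. In all other cases,
the result is the error state~$\bot$, which is never left. The actions extend
to words in the usual way.

\begin{definition}
  A \emph{storage system} $\cS$ consists of finitely many \emph{devices}, each
  of them a queue or a stack with its own copy of~$\Sigma$. The language
  $L(\cS)$ consists of all words over the union of these copies that cause no
  error when applied to the initially empty devices.
\end{definition}

\noindent
A \emph{machine with $h$ stacks} has a deterministic finite control and $h$
stacks over some finite alphabet, each initially filled with infinitely many
blanks. In one \emph{step}, the control decides for each stack whether to push
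a symbol, to pop a symbol, or to do nothing. It then changes its state
depending on the popped symbols. We regard a single-head \emph{tape} as a pair
of stacks that hold the parts to the left and to the right of the head; the
scanned symbol is kept in the control. A step either leaves both stacks of a
tape untouched, or pops one of them and pushes onto the other.

A machine works with \emph{delay} $c$ if its $r$-th input letter arrives in
step $c(r-1)+1$. By \emph{time}~$t$, we mean the moment after step~$ct$. The
machine \emph{recognizes $L$ in real time} if it works with some constant
delay and is in an accepting state at time $t$ precisely if the first $t$
input letters form a word from~$L$. Any real-time implementation of the
devices of~$\cS$ yields such a machine for~$L(\cS)$.

\begin{theorem}\label{T-lower}
  Let $\cS$ be a storage system with $k$ devices, at least one of which is a
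  queue. Then $L(\cS)$ is recognized in real time neither by a machine with
  $k+2$ stacks nor by a machine with $k+1$ tapes.
\end{theorem}

\noindent
The proof occupies sections~\ref{S-slow} to~\ref{S-lower}. It exploits the
real-time condition through the following fact.

\begin{observation}\label{O-lookahead}
  Let a machine recognize $L(\cS)$ with delay~$c$. Suppose the input up to
  time $t$ belongs to $L(\cS)$ and leaves at least $d$ symbols in some device.
  Then the next $d$ symbols to be read from this device can be computed from
  the state and the topmost $cd$ symbols of each stack at time~$t$.
\end{observation}

\begin{proof}
  Continue the computation with each of the $2^d$ sequences of $d$ read
  actions on this device. This takes $cd$ steps, and exactly one of the
  sequences is accepted.\qed
\end{proof}

\section{A simulation by four stacks}\label{S-upper}

\begin{theorem}\label{T-upper}
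  The language of a single queue is recognized in real time by a machine with
  four stacks. This machine has the first symbol of the queue on top of one of
  its stacks whenever an action arrives and the queue is not empty.
\end{theorem}

\noindent
We first describe the machine and give the proof at the end of this section.
Its stacks play the roles of \emph{front}, \emph{source}, \emph{target}, and
\emph{side stack}, and the control remembers which is which. A stack is
emptied by pushing a marker that is from then on regarded as its bottom.

The front holds a prefix of the queue, with the first symbol on top. When a
read action $\bar a$ arrives, the machine pops the front. If the front is
empty or the symbol is not~$a$, the machine rejects from then on. Every other
action that arrives, including every successful read action, is pushed onto
the target. After each action, the machine performs $100$ \emph{ticks} of a
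background process.

This process works in \emph{rounds} $r=1,2,\dots$ Let $q_r$ be the content of
the queue at the start of round~$r$. At this moment, the target and the side
stack are empty, and the source holds a word $u_r\in\Sigma^*$ with
$\varepsilon.u_r=q_r$, its last letter on top. Initially,
$u_1=q_1=\varepsilon$. A round consists of \emph{passes} $p=1,2,\dots$ A pass
moves the letters from the source to the target one by one, and then these two
stacks exchange their roles. A tick either handles one letter of the source or
ends a pass.

The letters of $u_r$ form \emph{track}~$0$, and the actions that arrive during
pass $p$ form track~$p$. Every letter is tagged with the number of its track
modulo~$7$. Since each pass reverses the order, track $i$ is popped in
chronological order in the passes $i+2,i+4,i+6$, and in the opposite order in
the passes $i+1,i+3,i+5$. The passes have the following additional effects.
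\begin{itemize}
\item In pass 1, the read actions of track $0$ are pushed onto the side stack
  instead of the target.
\item In pass 2, as long as the side stack is not empty, each letter of
  track~$0$ is discarded and the side stack is popped once. Afterwards,
  track~$0$ is $q_r$ and the side stack is empty.
\item In pass 3, the letters of track $0$ are also copied onto the side stack.
  Afterwards, it holds $q_r$ with the first symbol on top.
\item In pass 4, the side stack is popped once for every read action in the
  tracks $1$, $2$, and~$3$, and once for every read action that arrives. At
  the end of this pass, the side stack becomes the front, and the old front is
  emptied and becomes the side stack.
\item In pass $p\ge6$, the letters of track $p-6$ are pushed onto the side
  stack, with tag~$0$, instead of the target. If the target is empty at the
  end of such a pass, the round ends and the side stack becomes the source of
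  the next round.
\end{itemize}
At most seven consecutive tracks are in transit at any moment, so the tags
determine the tracks and a finite control suffices. If $v$ is the sequence of
actions that arrive in round~$r$, then $u_{r+1}=q_rv$, and hence
$\varepsilon.u_{r+1}=q_{r+1}$ as required. For convenience, we add an empty
round~$0$ with $u_0=q_0=\varepsilon$.

Until the end of pass 4 of round~$r$, the front holds those symbols of
$q_{r-1}$ that have not yet been read. They all belong to~$q_r$, so pass~4
never pops an empty side stack. After pass~4, the front holds the unread
symbols of~$q_r$.

\begin{lemma}\label{L-ticks}
  \begin{enumerate}[(1)]
  \item As long as at most $f$ actions have arrived in round~$r$, this round
    has used at most $6|u_r|+12f+6$ ticks.
  \item $|u_r|\le2|q_r|+6$ for all~$r$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each letter is popped from the source at most six times in a round, which
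  accounts for $6|u_r|+6f$ ticks. Every pass after the sixth starts with a
  nonempty source all of whose letters arrived in this round. Hence at most
  $6+6f$ passes have ended. This proves~(1).

  We show (2) by induction on~$r$. If $f$ actions arrive in round~$r$, it has
  at least $100(f-1)$ ticks. By (1) and the induction hypothesis,
  $88f\le6|u_r|+106\le12|q_r|+142$, and therefore $3f\le|q_r|+6$. Since
  $|q_{r+1}|\ge|q_r|-f$, we obtain
  \begin{equation*}
    \tag*{\qed}
    |u_{r+1}|=|q_r|+f\le2(|q_r|-f)+6\le2|q_{r+1}|+6\,.
  \end{equation*}
\end{proof}

\begin{proof}[of Theorem~\ref{T-upper}]
  A tick takes a bounded number of steps, so the delay is constant. It remains
  to show that the front is not empty if an action arrives while the queue is
  not empty. Suppose this fails in round~$r$, and let $f$ be the number of
  earlier actions in the rounds $r-1$ and~$r$. These actions have read all of
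  $q_{r-1}$ and written at least one symbol, so $f\ge|q_{r-1}|+1$. Hence
  $|u_{r-1}|\le2f+4$ by Lemma~\ref{L-ticks}(2), and
  $|u_r|\le|q_{r-1}|+f\le2f-1$. By Lemma~\ref{L-ticks}(1), the two rounds have
  so far used at most $6(4f+3)+12f+12=36f+30$ ticks. But each of the $f\ge1$
  actions was followed by $100$ ticks, a contradiction.\qed
\end{proof}

\section{Slow stacks}\label{S-slow}

We now turn to Theorem~\ref{T-lower}. Number the devices of $\cS$ by
$1,\dots,k$ such that device $k$ is a queue. Towards a contradiction, let
$\cM$ recognize $L(\cS)$ in real time with $k+2$ stacks or with $k+1$ tapes.
Let $h$ be its number of stacks (two for each tape) and $c$ its delay, and let
$b\ge1$ be an integer such that a stack symbol can be written with $b$ bits.

We fix a small power $\eta$ of $1/2$, whose value will be determined in
section~\ref{S-lower}, and let $n$ range over large powers of two.
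\emph{Constants hidden in $O(\cdot)$ depend on $\cM$ and $k$ only, and not
on~$\eta$. Terms $o(n)$ refer to $n\to\infty$ for fixed~$\eta$.} In
particular, a term $o(n)$ can be absorbed into $O(\eta n)$.

Choose a power of two $B\ge16hbc$ and a power $\theta$ of $1/2$ with
$2k\theta\le\eta$, and set
\[
  \theta_j=\theta B^{-2j}\quad\text{for }1\le j\le k\,,\qquad
  \xi=\theta_k/B\,.
\]
Let $z=z_1\dots z_n\in A^n$ satisfy $\KC(z)\ge n$. We run $\cM$ on the
following $n$ actions.
\begin{enumerate}[(i)]
\item If $(j-1)\theta n<r\le j\theta n$ with $1\le j\le k$, then the $r$-th
  action writes $z_r$ into device~$j$. These actions form the \emph{filling
  phase}.
\item If $r>k\theta n$ and $r\equiv j\pmod{1/\theta_j}$ with $1\le j<k$, then
  the $r$-th action reads the next symbol from device~$j$.
\item For all other~$r$, the $r$-th action writes $z_r$ into device~$k$.
\end{enumerate}
The residue classes in (ii) are disjoint because all moduli are multiples of
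$1/\theta_1>k$. No device runs empty prematurely, so the input belongs to
$L(\cS)$. Note that the queue $k$ is never read. We call $z_r$ a
\emph{special bit} if $r$ falls under (i) or~(ii). There are at most
$2k\theta n\le\eta n$ special bits, and they determine all actions of these
two kinds.

For a power of two $\ell\le n$, divide the computation into $n/\ell$
\emph{windows} of $\ell$ actions each. The \emph{height} of a stack is its
number of pushes minus its number of pops so far. Its \emph{slope} in a
window $W$ is the change of its height during $W$, divided by~$\ell$. The
absolute value of the slope is its \emph{speed}, which is at most~$c$.

\begin{definition}
  A window $W$ of length $\ell$ is \emph{straight} if, at every step of~$W$,
  the height of each stack differs by at most $\xi\ell$ from the linear
  interpolation between its values at the two ends of~$W$. It is \emph{good}
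  if it is straight and at most two stacks have speed at least $\eta$ in~$W$.
\end{definition}

\begin{proposition}\label{P-good}
  For every sufficiently large~$n$, there is a power of two $M\ge4/\eta$,
  bounded independently of~$n$, such that all but $\eta M$ of the $M$ windows
  of length $\ell=n/M$ are good.
\end{proposition}

\noindent
We prepare the proof with two lemmas. The \emph{trace} $\tr(W)$ of a window
consists of the state at its start, the actions arriving in it, and the
symbols popped in it. The trace determines all steps of the window, including
the symbols that are pushed. If $W_1,\dots,W_B$ are the windows of length
$\ell/B$ that make up~$W$, we let
\[
  \Delta(W)=\sum_{a=1}^B\KC(\tr(W_a))-\KC(\tr(W))\,.
\]
Since $\tr(W)$ can be assembled from the $\tr(W_a)$, we always have
$\Delta(W)\ge-o(n)$.

\begin{lemma}\label{L-scale}
  Let $\gamma>0$. For every sufficiently large~$n$, there is a power of two
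  $M\ge4/\eta$, bounded independently of~$n$, such that the windows of length
  $\ell=n/M$ satisfy:
  \begin{enumerate}[(1)]
  \item at most $\gamma M$ of them are not straight, and
  \item $\sum_W\Delta(W)\le\gamma n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $D\ge4c/\xi$ be a power of two; then $D\ge B$. Let $v_i(W)$ be the slope
  of the $i$-th stack in~$W$. Summing over the windows of length~$\ell$, set
  \[
    f(\ell)=\sum_W\KC(\tr(W))\qquad\text{and}\qquad
    e(\ell)=\sum_W\sum_{i=1}^h\ell\,v_i(W)^2\,.
  \]
  As long as $n/\ell$ is bounded, both numbers are nonnegative and $O(n)$, and
  passing to shorter windows decreases $f$ by at most $o(n)$. The slope in $W$
  is the average of the slopes in its subwindows $W'$ of length $\ell/D$.
  Hence
  \[
    e(\ell/D)-e(\ell)=\sum_We_W\quad\text{with}\quad
    e_W=\sum_{i=1}^h\sum_{W'\subseteq W}\frac{\ell}{D}
        \bigl(v_i(W')-v_i(W)\bigr)^2\ge0\,.
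  \]

  Let $\delta=\gamma\xi^2/8$. Start with $\ell=\eta n/4$ and divide by $D$
  repeatedly. Within $O(1+1/\delta)$ divisions, we reach a length $\ell$ for
  which the next division increases $f+e$ by at most~$\delta n$. It then
  increases each of $f$ and $e$ by at most~$2\delta n$. Now (2) follows from
  \[
    \sum_W\Delta(W)=f(\ell/B)-f(\ell)\le f(\ell/D)-f(\ell)+o(n)\le3\delta n\,.
  \]

  For (1), suppose $e_W\le\xi^2\ell/4$. At the ends of the subwindows, each
  height differs from its linear interpolation by at most
  $\sqrt{\ell e_W}\le\xi\ell/2$, by the Cauchy--Schwarz inequality. Within a
  subwindow, this difference changes by at most $2c\ell/D\le\xi\ell/2$. Thus
  $W$ is straight. The number of windows with $e_W>\xi^2\ell/4$ is at most
  $8\delta M/\xi^2=\gamma M$.\qed
\end{proof}

\noindent
The next lemma says that each device needs a stack whose speed matches the
rate at which the device is read; otherwise, consecutive traces share
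information. Consider the ranges of speeds
\[
  V_j=(\theta_j/B,\,B\theta_j)\quad\text{for }1\le j<k\,,\qquad
  V_k=[0,\,B\theta_k)\,.
\]
They are pairwise disjoint and contained in $[0,\eta)$.

\begin{lemma}\label{L-rates}
  Let $n/\ell$ be bounded and $n$ sufficiently large. Let $W$ be a straight
  window of length $\ell$ after the filling phase, and let $1\le j\le k$. If
  no stack has its speed in~$V_j$, then $\Delta(W)\ge\theta_j\ell/2$.
\end{lemma}

\begin{proof}
  Set $d=\theta_j\ell/B$ and note that $\xi\ell\le d$. Call a stack
  \emph{fast} if its speed in $W$ is at least $B\theta_j$. If $j=k$, all
  stacks are fast. If $j<k$, the other stacks have speed at most~$\theta_j/B$.
  Let $\sigma$ list the topmost $4cd$ symbols of each stack at the start
  of~$W$. It has at most $4hbcd\le Bd/4$ bits.

  Let $t_a$ be the time in the middle of~$W_a$. We claim that the topmost
  $2cd$ symbols of every stack at time $t_a$ can be computed from $\sigma$ and
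  $\tr(W_1),\dots,\tr(W_a)$, and for a fast stack from $\tr(W_a)$ alone. In
  each half of~$W_a$, the height of a fast stack changes by at least
  $Bd/2-2\xi\ell\ge2cd$ in the direction of its slope. If the slope is
  positive, the symbols in question were therefore pushed in the first half
  of~$W_a$. If it is negative, they are popped in the second half. The height
  of any other stack stays within $\theta_j\ell/B+\xi\ell\le2d$ of its value
  at the start of~$W$. So each symbol in question was pushed in $W$ before
  time $t_a$, or is listed in~$\sigma$. This proves the claim.

  For $2\le a\le B$, we define a word $y_a\in A^d$. If $j<k$, it consists of
  the symbols read from device $j$ during~$W_a$. If $j=k$, it consists of the
  first $d$ symbols of the queue~$k$, which do not depend on~$a$. In both
  cases, $y_a$ lies among the next $2d$ symbols to be read from device $j$ at
  time~$t_{a-1}$. By the claim and Observation~\ref{O-lookahead}, $y_a$ can be
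  computed from $\sigma$ and $\tr(W_1),\dots,\tr(W_{a-1})$.

  The word $y_a$ can also be computed from $\tr(W_a)$. For $j<k$, it is part
  of the actions in~$W_a$. For $j=k$, apply the claim and
  Observation~\ref{O-lookahead} at time~$t_a$. Moreover, $y_a$ or its reversal
  is a factor of~$z$, so $\KC(y_a)\ge d-o(n)$. Now \eqref{eq:soi} gives
  \[
    \KC(\tr(W_a)\mid y_a)\le\KC(\tr(W_a))-d+o(n)\,.
  \]
  We can thus describe $\tr(W)$ by $\sigma$, a description of $\tr(W_1)$, and
  descriptions of $\tr(W_a)$ given $y_a$ for $a=2,\dots,B$. Consequently,
  \[
    \Delta(W)\ge(B-1)d-Bd/4-o(n)\ge Bd/2=\theta_j\ell/2\,,
  \]
  because $B\ge16$ and $d$ is at least a constant fraction of~$n$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{P-good}]
  Apply Lemma~\ref{L-scale} with $\gamma=\eta\theta_k/(16k)$. At most
  $k\theta M+1\le3\eta M/4$ windows meet the filling phase, and at most
  $\gamma M$ are not straight. For each~$j$, Lemma~\ref{L-rates} shows that at
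  most
  \[
    \frac{\gamma n+o(n)}{\theta_j\ell/2}\le\frac{3\gamma M}{\theta_k}
  \]
  of the other windows lack a stack with speed in~$V_j$. Altogether, we have
  excluded at most $3\eta M/4+4k\gamma M/\theta_k=\eta M$ windows.

  In any remaining window, there are $k$ stacks with pairwise different speeds
  below~$\eta$. If $\cM$ has $k+2$ stacks, the window is therefore good.
  Suppose $\cM$ has $k+1$ tapes. The two stacks of a tape have the same speed,
  so both stacks of $k$ different tapes have speed below~$\eta$. Again, the
  window is good.\qed
\end{proof}

\section{Dilution}\label{S-dilution}

From now on, $M$ and $\ell$ are as in Proposition~\ref{P-good}, and all
windows have length~$\ell$. A \emph{boundary} is a time that is a multiple
of~$\ell$. This section follows the data on the stacks backwards through the
windows.

Each push creates a \emph{cell}, which holds one symbol and exists until it is
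popped. The initial blanks are not cells. The \emph{load} of a stack is the
number of cells on it. A cell is \emph{local} if it is pushed and popped in
the same window. Any other cell \emph{leaves} the window in which it is pushed
and \emph{enters} the window in which it is popped, if there is one.

In a good window, a stack with slope at least $\eta$ is an \emph{outlet}, and
a stack with slope at most $-\eta$ is an \emph{inlet}. Other windows have
neither. A cell is \emph{stray} if it leaves a window through a stack that is
not an outlet, or enters a window through a stack that is not an inlet.

\begin{lemma}\label{L-stray}
  \begin{enumerate}[(1)]
  \item There are $O(\eta n)$ stray cells.
  \item At any moment in a good window, at most $2h\eta\ell$ local cells
    exist.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The windows that are not good contain at most $hc\eta n$ pushes and pops.
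  Now consider a stack with slope $v$ in a good window. The number of cells
  leaving through it is its final height minus its least height in the window.
  For $v<\eta$, this is at most $(\eta+\xi)\ell\le2\eta\ell$. Likewise, for
  $v>-\eta$, at most $2\eta\ell$ cells enter through it. Summing over all
  stacks and windows gives~(1).

  For (2), fix a moment in the window. If $v\ge0$, the height does not drop by
  more than $2\xi\ell$ during the rest of the window, so at most $2\xi\ell$ of
  the present cells are popped in the window. If $v<0$, the height was not
  lower by more than $2\xi\ell$ earlier in the window, so at most $2\xi\ell$
  of the present cells were pushed in the window.\qed
\end{proof}

\noindent
A \emph{cap} at time $t$ is a set that consists, for each stack, of some
number of its topmost cells at time~$t$. The following lemma lets us recompute
a cap while skipping a part of the computation.

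\begin{lemma}\label{L-replay}
  Let $S$ be a set of steps up to time~$t$ that is a union of intervals whose
  number is bounded independently of~$n$. Let $Y$ be a cap at time~$t$. Let
  $N$ be the number of cells that are pushed outside $S$ and are either popped
  in $S$ or belong to~$Y$. Given the actions that arrive in~$S$, the state at
  time $t$ and the symbols in $Y$ can be described with $bN+o(n)$ bits.
\end{lemma}

\begin{proof}
  Divide the steps up to time $t$ into maximal intervals inside and
  outside~$S$. For each interval, record its ends, the states at its ends, and
  the least and the final height of each stack. Also record the size of $Y$ on
  each stack. This takes $o(n)$ bits.

  Now go through the intervals in order. For an interval outside~$S$, pop each
  stack down to its least height and push placeholders up to its final height.
  For an interval inside~$S$, run~$\cM$, and whenever it pops a placeholder,
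  take the missing symbol from a list. At the end, replace the placeholders in
  $Y$ by further symbols from the list. The list has $N$ entries.\qed
\end{proof}

\noindent
A good window is a \emph{pouring window} if it has an inlet and an outlet, and
an \emph{input window} if it has no inlet. Every window with an outlet is of
one of these two kinds. \emph{A pouring window has exactly one inlet and
exactly one outlet.} This is the only place where we use that a good window
has at most two stacks of speed at least~$\eta$.

\begin{definition}
  Let $x_1,x_2,\dots$ be the cells that leave a pouring window $W$ through its
  outlet, in the order in which they are pushed. Let $I(x_i)$ be the interval
  of steps after the push of $x_{i-1}$, up to and including the push of~$x_i$;
  the interval $I(x_1)$ starts with the first step of~$W$. A cell that enters
  $W$ through the inlet and is popped in $I(x_i)$ is a \emph{predecessor}
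  of~$x_i$, and $x_i$ is its \emph{successor}.
\end{definition}

\noindent
For all other cells~$x$, let $I(x)=\emptyset$. For a set $X$ of cells, $I(X)$
is the union of the $I(x)$ with $x\in X$. Note that a cell has at most one
successor. Given a cap $X_0$ at a boundary~$t$, we define its
\emph{generations} by letting $X_{i+1}$ be the set of predecessors of the
cells in~$X_i$. None of these sets contains a local cell.

\begin{lemma}\label{L-generations}
  The generations $X_0,X_1,\dots$ are pairwise disjoint, and $I(X_i)$ is a
  union of at most $(i+2)hM$ intervals, each contained in a pouring window.
\end{lemma}

\begin{proof}
  A cell is popped no later than its successor is pushed. Hence the cells in
  $X_i$ for $i\ge1$ are popped by time~$t$ and do not belong to~$X_0$. Since
  successors are unique, the generations are pairwise disjoint.

  A \emph{block} is the set of all cells that leave a given window through a
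  given stack. There are at most $hM$ blocks, and the cells of a block lie
  directly on top of each other in the order in which they were pushed. A
  \emph{piece} is a set of consecutive cells of a block. A \emph{segment} is a
  set of non-local cells that lie consecutively on one stack at some time.
  Cutting a segment directly below every cell that is the lowest of its block
  divides it into pieces. Hence $r$ disjoint segments divide into at most
  $r+hM$ pieces.

  For a piece~$X$, the set $I(X)$ is empty or an interval in a pouring window,
  and the predecessors of the cells in $X$ form at most one segment. The cap
  $X_0$ consists of at most $h$ segments. By induction, $X_i$ consists of at
  most $h+(i+1)hM\le(i+2)hM$ pieces.\qed
\end{proof}

\noindent
We will only consider the generations up to
\[
  g=8hb^2c^2\,.
\]
By Lemma~\ref{L-generations}, the set $I(X_0)\cup\dots\cup I(X_g)$ and its
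initial parts are unions of $O(M)$ intervals in good windows. By
Lemma~\ref{L-stray}(2), only $O(M\eta\ell)=O(\eta n)$ local cells exist at the
ends of these intervals.

The next lemma is the core of the proof. The bits that arrive while the
ancestors of a cap are being poured all end up in the cap, so there cannot be
many ancestors.

\begin{lemma}\label{L-dilution}
  The generations of every cap $X_0$ at a boundary satisfy
  \[
    |X_1|+|X_2|+\dots+|X_g|\le bc\,|X_0|+O(\eta n)\,.
  \]
\end{lemma}

\begin{proof}
  Let $R=I(X_0)\cup\dots\cup I(X_{g-1})$. The cells in $X_1,\dots,X_g$ are
  popped in pairwise different steps of~$R$, because a pouring window has just
  one inlet. It therefore suffices to bound~$|R|$.

  Consider a cell that is pushed in $R$ but not popped in~$R$. If it is local,
  it exists at the end of one of the intervals that make up~$R$. Suppose it is
  neither local nor stray. Then it leaves a pouring window through the only
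  outlet. The only such cell pushed in $I(x)$ is $x$ itself, so our cell
  belongs to $X_i$ for some $i<g$. We must have $i=0$, since otherwise it
  would be popped in $I(X_{i-1})\subseteq R$. Thus at most $|X_0|+O(\eta n)$
  cells are pushed but not popped in~$R$.

  Apply Lemma~\ref{L-replay} at time~$n$, where $S$ is the complement of $R$
  and $Y$ consists of all cells. It shows that the final configuration of
  $\cM$ is determined by the special bits, the bits $z_r$ of the actions that
  arrive outside~$R$, and $b|X_0|+O(\eta n)$ further bits. By
  Observation~\ref{O-lookahead}, the final configuration determines the
  content of the queue~$k$, which includes all bits of $z$ that are not
  special. So we have described~$z$. At least $|R|/c-O(M)$ actions arrive
  in~$R$, and therefore
  \[
    n\le\KC(z)\le n-|R|/c+b|X_0|+O(\eta n)\,.
  \]
  This yields $|R|\le bc\,|X_0|+O(\eta n)$.\qed
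\end{proof}

\noindent
We apply this to the cells from which the front of the queue can be recovered.
Let $\lambda=1/(8hb)$, and let $m\le t$ be positive boundaries. The cap
$X(m,t)$ at time $t$ is defined as follows. From each stack whose load exceeds
$\lambda m$, it contains the topmost $cm$ cells, or all cells if there are
fewer. From the other stacks, it contains nothing. Let $X_0,X_1,\dots$ be the
generations of $X(m,t)$, and set
\[
  \Old(m,t)=\{\,x\in X_0\cup\dots\cup X_{g-1}\mid
     x\text{ is pushed by time }m\,\}\,.
\]

\begin{lemma}\label{L-old}
  For all positive boundaries $m\le t$, we have
  \[
    |\Old(m,t)|\ge\frac{3m}{4b}-O(\eta n)\,.
  \]
\end{lemma}

\begin{proof}
  We have $|X_0|\le hcm$. By Lemma~\ref{L-dilution}, some $i\in\{1,\dots,g\}$
  satisfies
  \[
    |X_i|\le\frac{hbc^2m}{g}+O(\eta n)=\frac{m}{8b}+O(\eta n)\,.
  \]
  Let $S$ consist of those steps between the times $m$ and $t$ that belong to
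  $I(X_0)\cup\dots\cup I(X_{i-1})$ or to an input window. Let $Y$ be the cap
  at time $t$ that contains the topmost $cm$ cells of \emph{every} stack, or
  all cells if there are fewer.

  We bound the number $N$ from Lemma~\ref{L-replay}. Let $x$ be pushed outside
  $S$, and suppose it is popped in $S$ or belongs to~$Y$. If $x$ is local, it
  exists at the start of one of the $O(M)$ intervals of $S$ that lie in
  pouring windows. So there are $O(\eta n)$ possibilities for $x$ to be local
  or stray. There are at most $h\lambda m=m/(8b)$ cells in $Y\setminus X_0$.

  In all other cases, $x$ belongs to $X_0$ or enters a pouring window through
  its inlet during~$S$. Hence $x\in X_j$ for some $j\le i$. Suppose $j<i$.
  Since $x$ is not stray, it is pushed in an input window or in
  $I(x)\subseteq I(X_j)$. As this push is outside~$S$, it occurs by time~$m$,
  i.e., $x\in\Old(m,t)$. Together with the bound on $|X_i|$, we get
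  \[
    N\le|\Old(m,t)|+\frac{m}{4b}+O(\eta n)\,.
  \]

  The actions arriving in $S$ are determined by the special bits and
  $z_{m+1}\dots z_n$. With $bN+o(n)$ further bits, Lemma~\ref{L-replay} gives
  the state at time $t$ and the symbols in~$Y$. The content of the queue $k$
  at time $m$ has length at most $m$ and is a prefix of its content at
  time~$t$. By Observation~\ref{O-lookahead}, we can recover it, and with it
  the remaining bits of~$z$. Thus
  \[
    n\le\KC(z)\le(n-m)+b\,|\Old(m,t)|+m/4+O(\eta n)\,,
  \]
  as claimed.\qed
\end{proof}

\section{The lower bound}\label{S-lower}

Lemma~\ref{L-old} says that the accessible cells always descend, in fewer than
$g$ generations, from a constant fraction of the cells pushed by time~$m$. We
now show that this forces more than $h$ stacks to have loads of different
orders of magnitude. Set
\[
  P=2hbcg+1\,,\qquad\kappa=2c/\lambda=16hbc\,,\qquad
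  \rho_0=1\,,\qquad\rho_{i+1}=(\kappa\rho_i)^P\,,
\]
and let $\rho\ge\rho_{h+1}$ be a power of two. These numbers depend on $\cM$
only. We can therefore fix $\eta\le1/\rho$ so small that the error term in
Lemma~\ref{L-old} is at most $n/(4b\rho)$, and then fix a sufficiently
large~$n$. With this choice, $n/\rho$ is a boundary, and
\begin{equation}\label{eq:old}
  |\Old(m,t)|\ge\frac{m}{2b}\qquad
  \text{for all boundaries $m$ and $t$ with $n/\rho\le m\le t\le n$.}
\end{equation}

\begin{lemma}\label{L-middle}
  Let $n/\rho\le m=t_0<t_1<\dots<t_P\le n$ be boundaries. Then there is
  $p\in\{1,\dots,P\}$ such that, at time~$t_p$, the load of some stack lies in
  $(\lambda m,\,2ct_{p-1}]$.
\end{lemma}

\begin{proof}
  Suppose not. Then every stack that contributes to $X(m,t_p)$ has a load
  greater than $2ct_{p-1}\ge ct_{p-1}+cm$ at time~$t_p$. At most $ct_{p-1}$ of
  its cells were pushed by time~$t_{p-1}$, and these are the lowest ones.
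  Hence all cells in $X(m,t_p)$ were pushed between the times $t_{p-1}$
  and~$t_p$. In particular, the sets $X(m,t_p)$ for $1\le p\le P$ are pairwise
  disjoint.

  If $x\in\Old(m,t_p)$, then $X(m,t_p)$ contains $x$ or one of its first $g-1$
  iterated successors. So a cell belongs to at most $g$ of the sets
  $\Old(m,t_p)$. These sets consist of cells pushed by time~$m$, of which
  there are at most~$hcm$. With~\eqref{eq:old}, we obtain
  $Pm/(2b)\le ghcm$, which contradicts the choice of~$P$.\qed
\end{proof}

\begin{lemma}\label{L-many}
  Let $0\le i\le h+1$, and let $m$ be a boundary with
  $n/\rho\le m\le n/\rho_i$. Then there is a boundary $t$ with
  $m\le t\le\rho_im$ at which at least $i$ stacks have a load greater
  than~$\lambda m$.
\end{lemma}

\begin{proof}
  We proceed by induction on~$i$. For $i=0$, take $t=m$. Suppose the claim
  holds for $i\le h$, and let $n/\rho\le m\le n/\rho_{i+1}$. Set $t_0=m$. For
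  $p=1,\dots,P$, obtain $t_p$ by applying the induction hypothesis to the
  boundary~$\kappa t_{p-1}$. This is possible because
  \[
    \rho_i\kappa t_{p-1}\le(\kappa\rho_i)^pm\le\rho_{i+1}m\le n\,.
  \]
  We have $t_{p-1}<t_p\le\rho_{i+1}m$, and at time~$t_p$, at least $i$ stacks
  have a load greater than $\lambda\kappa t_{p-1}=2ct_{p-1}$. By
  Lemma~\ref{L-middle}, there is a $p$ for which some further stack has a load
  in $(\lambda m,2ct_{p-1}]$ at time~$t_p$. Then $t=t_p$ is as required
  for~$i+1$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{T-lower}]
  Lemma~\ref{L-many} with $i=h+1$ and $m=n/\rho$ provides $h+1$ different
  stacks of~$\cM$. But $\cM$ has only $h$ stacks.\qed
\end{proof}

\begin{remark}\label{R-memory}
  We used only two properties of the control: it can be simulated by an
  algorithm, and each state that occurs during the first $n$ actions can be
  written with $o(n)$ bits. Hence Theorem~\ref{T-lower} remains true if the
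  machine has an additional memory of $o(n)$ bits and may perform arbitrary
  computations on it between two stack operations. In particular, it applies
  to implementations that use a bounded number of counters and store a bounded
  number of queue entries and tag bits in each cell.
\end{remark}

\begin{corollary}\label{C-exact}
  The least number of stacks that simulate a queue together with $s$ stacks in
  real time is $s+4$. In particular, a queue needs exactly four stacks.
\end{corollary}

\begin{proof}
  Theorem~\ref{T-lower} with $k=s+1$ shows that $s+3$ stacks do not suffice.
  For the upper bound, add $s$ stacks to the machine from
  Theorem~\ref{T-upper}.\qed
\end{proof}

\begin{corollary}\label{C-heads}
  For every $h\ge2$, some language is recognized in real time with $h$ heads
  on one tape, but not with $h$ single-head tapes.
\end{corollary}

\begin{proof}
  Let $\cS$ consist of a queue and $h-2$ stacks. Give each device its own
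  track of the tape, and use two heads for the queue and one for each stack.
  This recognizes $L(\cS)$ in real time. By Theorem~\ref{T-lower} with
  $k=h-1$, no machine with $h$ tapes does so.\qed
\end{proof}

\noindent
The case $h=2$ of Corollary~\ref{C-heads} is the theorem of~\cite{JSV97}. For
a single queue, our proof only feeds the machine with words from
$A^*\bar A^*$. It therefore also applies to the language
$\{\,x2y\mid x,y\in A^*,\ y\text{ is a prefix of }x\,\}$ used there, which is
thus recognized in real time with three tapes but not with three stacks.

For $k$ queues, Theorems~\ref{T-lower} and~\ref{T-upper} place the number of
stacks between $k+3$ and~$4k$. We do not know the exact value for $k\ge2$. Our
results also leave open whether three tapes can simulate a tape with two heads
in real time, and they do not decide the question from~\cite{HKZ} whether the
monoid of queue actions is Cayley graph automatic.

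\begin{thebibliography}{FMR72}

\bibitem[Aan74]{Aan74}
S.~O. Aanderaa.
On $k$-tape versus $(k-1)$-tape real time computation.
In \emph{Complexity of Computation}, SIAM--AMS Proceedings~7, pages 75--96,
1974.

\bibitem[CG93]{CG93}
T.-R. Chuang and B.~Goldberg.
Real-time deques, multihead Turing machines, and purely functional
programming.
In \emph{FPCA 1993}, pages 289--298. ACM, 1993.

\bibitem[FMR72]{FMR72}
P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg.
Real-time simulation of multihead tape units.
\emph{J. ACM}, 19(4):590--607, 1972.

\bibitem[HKZ14]{HKZ}
M.~Huschenbett, D.~Kuske, and G.~Zetzsche.
The monoid of queue actions.
arXiv preprint, April 2014. Journal version: \emph{Semigroup Forum},
95:475--508, 2017.

\bibitem[HM81]{HM81}
R.~Hood and R.~Melville.
Real-time queue operations in pure LISP.
\emph{Inform. Process. Lett.}, 13(2):50--54, 1981.

\bibitem[H\"uh93]{Hue93}
M.~H\"uhne.
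On the power of several queues.
\emph{Theoret. Comput. Sci.}, 113(1):75--91, 1993.

\bibitem[JSV97]{JSV97}
T.~Jiang, J.~I. Seiferas, and P.~M.~B. Vit\'anyi.
Two heads are better than two tapes.
\emph{J. ACM}, 44(2):237--256, 1997.

\bibitem[Kam09]{Kam09}
M.~Kambites.
Formal languages and groups as memory.
\emph{Comm. Algebra}, 37(1):193--208, 2009.

\bibitem[LLV92]{LLV92}
M.~Li, L.~Longpr\'e, and P.~M.~B. Vit\'anyi.
The power of the queue.
\emph{SIAM J. Comput.}, 21(4):697--712, 1992.

\bibitem[LS81]{LS81}
B.~L. Leong and J.~I. Seiferas.
New real-time simulations of multihead tape units.
\emph{J. ACM}, 28(1):166--180, 1981.

\bibitem[LV08]{LV08}
M.~Li and P.~M.~B. Vit\'anyi.
\emph{An Introduction to Kolmogorov Complexity and Its Applications}.
Springer, third edition, 2008.

\bibitem[PSS81]{PSS81}
W.~J. Paul, J.~I. Seiferas, and J.~Simon.
An information-theoretic approach to time bounds for on-line computation.
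\emph{J. Comput. System Sci.}, 23(2):108--126, 1981.

\bibitem[SW11]{SW11}
R.~Sedgewick and K.~Wayne.
\emph{Algorithms}.
Addison-Wesley, fourth edition, 2011.

\end{thebibliography}
\end{document}
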